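\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{main}{Theorem}
\newtheorem{defin}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Rationality of quotients in semisimple rank one]
{Rationality of linear quotients by connected groups\\ of semisimple rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The rationality problem for non-reductive groups}

Let $G$ be a connected linear algebraic group over $\C$ and $V$ a
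finite-dimensional representation of $G$. The rationality problem of invariant
theory asks whether the field $\C(V)^G$ is purely transcendental over $\C$, that
is, whether $V/G$ is rational (cf.\ \cite{bo}, \cite{cts}). Let $U$ be the
unipotent radical of $G$. The \emph{semisimple rank} of $G$ is the rank of the
derived group of $G/U$.

The answer is known to be positive for all representations of two classes of
groups. The first consists of the connected solvable groups, those of semisimple
rank zero, treated by T.~Miyata \cite{mi}. The second consists of the
\emph{reductive} groups of semisimple rank one. For irreducible representations
this is due to P.~Katsylo and F.~Bogomolov \cite{ka1}, \cite{ka2}, \cite{bk}, and
for reducible ones to Katsylo \cite{ka3}.

The groups of semisimple rank one met in moduli problems are often not reductive.
This is so for the automorphism groups of the Hirzebruch surfaces $\F_n$,
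$n\geq1$. Particular quotients by such groups have been shown to be rational, for
instance by S.~Ma in his work on trigonal curves \cite{ma1}, \cite{ma2}. We prove
the general statement, which contains both of the above classes.

\begin{main}
Let $G$ be a connected linear algebraic group of semisimple rank at most one.
For every representation $V$ of $G$, the quotients $V/G$ and $\P(V)/G$ are
rational.
\end{main}

No assumption is made on the radical of $G$, on the dimension of $V$ or on the
stabilizers. We prove nothing in higher semisimple rank. In rank two the problem
already includes the rationality of the moduli space of plane sextics, one of the
cases left open in \cite{bvbk}.

\subsection{Towers}

Let $L$ be a Levi subgroup of $G$, so that $V/G=(V/U)/L$. The variety $V/U$ is
rational by Miyata's theorem. But the action of $L$ on it need not be birational
to a linear one (cf.\ \S3.3), so the theorems on reductive groups cannot be
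applied to it.

We therefore enlarge the class of representations. A \emph{tower} is an invariant
subvariety of a representation which is obtained from a point by a succession of
affine subbundles, each defined over an open subset of the previous one. In \S3
we show that $V/U$ is always $L$-birational to a tower. This holds for any linear
algebraic group. Towers can be refined, reordered and restricted to linear
slices, and they remain towers.

\subsection{Quotients of towers}

It remains to prove that the quotient of a tower by $SL_2\times T$ is rational,
$T$ being a torus. One can arrange that the tower begins with the space of binary
forms of some degree $d$. If $d\geq5$, descent reduces the problem to the theorem
of Bogomolov and Katsylo. If $d\leq4$, the classical normal forms replace $SL_2$
by a Borel subgroup, by the normalizer of a maximal torus, or by the binary
octahedral group. The four kinds of quotients which arise are studied in \S4, and
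the theorem is proved in \S5. Of the results on $SL_2$ quoted above we use only
the irreducible case.

\subsection{Applications}

In \S6.1 we answer Dixmier's fourth problem for all complex Lie algebras with Levi
factor $\mathfrak{sl}_2$: the centre of the enveloping skew field is purely
transcendental. In \S6.2 and \S6.3 we obtain the rationality, in every degree, of
moduli spaces of hypersurfaces in a class of toric varieties. These include the
moduli spaces of curves of any class on $\F_n$, $n\geq1$, and the corresponding
strata of Horikawa surfaces.

\section{Rational quotients}

\subsection{Conventions}

Varieties are irreducible and defined over $\C$. If a linear algebraic group
$\Gamma$ acts on a variety $X$, we write $X/\Gamma$ for any model of
$\C(X)^\Gamma$. We say that $X'$ is \emph{rational over} $X$ if $\C(X')$ is a
purely transcendental extension of $\C(X)$, possibly trivial. An action is
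\emph{generically free} if the stabilizers are trivial on a dense open subset.
Projective spaces parametrize lines. We denote by $V_d$ the $SL_2$-module of
binary forms of degree $d$ in $x,y$.

\subsection{Three known results}

\begin{lemm}[Miyata \cite{mi}]\label{miyata}
Let $k$ be a field, $t$ an indeterminate, and $\Gamma$ a group of automorphisms of
$k(t)$ such that $\gamma(k)=k$ and $\gamma(t)\in k^*t+k$ for all $\gamma\in\Gamma$.
Then $k(t)^\Gamma=k^\Gamma$, or $k(t)^\Gamma=k^\Gamma(f)$ for a non-constant
$f\in k[t]$.
\end{lemm}

\begin{lemm}[Descent, or ``no-name lemma'', \cite{bk}, \cite{cts}]\label{descent}
Suppose that $\Gamma$ acts generically freely on $X$. Then every equivariant vector
bundle (resp.\ affine bundle) $E$ on $X$ is, over a dense invariant open subset,
the pull-back of a vector bundle (resp.\ affine bundle) on a model of $X/\Gamma$.
In particular $E/\Gamma$ is rational over $X/\Gamma$. If $E$ is a non-zero vector
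bundle, so is $\P(E)/\Gamma$, and the generic fibre of $E$ is spanned by invariant
rational sections.
\end{lemm}

\begin{theo}[Katsylo, Bogomolov \cite{ka1}, \cite{ka2}, \cite{bk}]\label{binary}
The quotient $\P(V_d)/PGL_2$ is rational for every $d$.
\end{theo}

We also use the theorems of L\"uroth and Castelnuovo, by which unirational
varieties of dimension at most two are rational.

\section{Towers}

\subsection{Definition and elementary operations}

Let $\Gamma$ be a linear algebraic group.

\begin{defin}
Let $W_1,\ldots,W_r$ be representations of $\Gamma$ and $Y$ a closed invariant
subvariety of $W_1\oplus\cdots\oplus W_r$. Let $Y_i$ be the closure of its
projection to $W_1\oplus\cdots\oplus W_i$, so that $Y_0$ is a point. We say that
$Y$ is a \emph{$\Gamma$-tower}, with \emph{levels} $W_1,\ldots,W_r$, if for every
$i$ the generic fibre of $Y_i\to Y_{i-1}$ is an affine subspace of
$W_i\ot\C(Y_{i-1})$. The level $W_i$ is \emph{full} if $Y_i=Y_{i-1}\times W_i$.
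\end{defin}

Over a dense open subset $O_{i-1}$ of $Y_{i-1}$, the variety $Y_i$ is then an
affine subbundle of $O_{i-1}\times W_i$. Replacing $O_{i-1}$ by the union of its
translates, we may take it invariant.

We shall use the following operations without further comment.
\begin{itemize}
\item[--] \emph{Refinement.} A level $W'\oplus W''$ may be replaced by the two
levels $W'$, $W''$. Indeed the image and the fibres of a linear projection of an
affine subspace are affine subspaces.
\item[--] \emph{Deletion.} A level on which $Y$ projects to $\{0\}$ may be omitted.
\item[--] \emph{Reordering.} A full level $W_i$ may be moved to the first place,
where it is again full. The varieties $Y_j$, $j<i$, are then replaced by
$W_i\times Y_j$.
\end{itemize}
If $\Gamma$ is reductive, we may thus assume that the levels are irreducible and
that $Y$ has a non-zero projection on each. We then call the tower \emph{reduced}.

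\begin{lemm}\label{slice}
Let $Y$ be a $\Gamma$-tower whose first level $W_1$ is full. Let $\Gamma'$ be a
closed subgroup of $\Gamma$ and $\Sigma\subset W_1$ a $\Gamma'$-submodule such that
$\Gamma\times^{\Gamma'}\Sigma\to W_1$ is birational. Then there is a
$\Gamma'$-tower $Y'$, with full first level $\Sigma$, such that
$\C(Y')^{\Gamma'}\simeq\C(Y)^\Gamma$.
\end{lemm}

\begin{proof}
Put $O_r=Y$. Let $P_i\subset Y_i$ be the dense invariant open set of points whose
projection to $Y_j$ lies in $O_j$ for all $j\leq i$. Then $P_i$ is open in an
affine subbundle of $P_{i-1}\times W_i$. Let $P'_i$ be the inverse image of
$\Sigma$ in $P_i$. It is not empty, because the image of $P_i$ in $W_1$ is a dense
invariant open set and $\Gamma\Sigma$ is dense.

The set $P'_1$ is open in $\Sigma$, and $P'_i$ is open in an affine subbundle of
$P'_{i-1}\times W_i$. Hence the $P'_i$ are irreducible, and the closure $Y'$ of
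$P'_r$ is a $\Gamma'$-tower with levels $\Sigma,W_2,\ldots,W_r$. The morphism
$\Gamma\times^{\Gamma'}P'_r\to P_r$ is obtained from
$\Gamma\times^{\Gamma'}\Sigma\to W_1$ by the smooth base change $P_r\to W_1$. It is
therefore birational, which gives the isomorphism of invariant fields.
\end{proof}

\subsection{Elimination of the unipotent radical}

The next lemma refines the unipotent case of Miyata's theorem. What matters is that
all the generators can be taken of degree one in a given block of variables.

\begin{lemm}\label{transl}
Let $k$ be a field of characteristic zero and $x_1,\ldots,x_n$ indeterminates. Let
$U$ be a group of automorphisms of $k(x_1,\ldots,x_n)$ such that $u(k)=k$ and
$u(x_j)-x_j\in k$ for all $u\in U$ and all $j$. Put $E=k+kx_1+\cdots+kx_n$. Then
$E^U$ has a finite basis $1,y_1,\ldots,y_s$ over $k^U$. For any such basis the
$y_j$ are algebraically independent over $k$, and
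$$k(x_1,\ldots,x_n)^U\ =\ k^U(y_1,\ldots,y_s).$$
\end{lemm}

\begin{proof}
If $a+\sum b_jx_j$ is invariant, the $b_j$ lie in $k^U$. So $E^U/k^U$ embeds in
$(k^U)^n$, and the linear parts of the $y_j$ are independent. The hypotheses are
preserved by linear changes of variables with coefficients in $k^U$, and by
translations by elements of $k$. We may therefore assume $y_j=x_j$ for $j\leq s$.
Then
$$(*)\qquad\text{every invariant of the form }\ a+\sum_{j>s}b_jx_j\quad
(a,b_j\in k)\ \text{ lies in }k^U.$$

Write an invariant rational function as $P/Q$, with $P,Q$ coprime polynomials and
$Q$ monic for the graded lexicographic order. For $u\in U$, the polynomial $u(Q)$
is proportional to $Q$ and has the same leading term. Hence $Q$ and $P$ are
invariant.

It remains to show that an invariant polynomial $P$ lies in
$k^U[x_1,\ldots,x_s]$. We argue by induction on its degree. The derivations
$\partial/\partial x_j$ commute with $U$, so all partial derivatives of $P$ lie in
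$k^U[x_1,\ldots,x_s]$. It follows that
$$P=P_0+\sum_{j>s}x_jP_j,\qquad P_0,P_j\in k[x_1,\ldots,x_s].$$
The coefficient in $P$ of any monomial in $x_1,\ldots,x_s$ is thus an invariant of
the form considered in $(*)$. So it lies in $k^U$.
\end{proof}

\begin{prop}\label{unip}
Let $G=U\rtimes L$ be a linear algebraic group, with $U$ unipotent, and $V$ a
representation of $G$. There is an $L$-tower $Y$ and an $L$-equivariant isomorphism
$\C(Y)\simeq\C(V)^U$. In particular $V/G$ is birational to $Y/L$.
\end{prop}

\begin{proof}
Choose a filtration $0=F_0\subset\cdots\subset F_r=V^*$ by $G$-submodules such that
$U$ acts trivially on each $F_i/F_{i-1}$. Let $k_i\subset\C(V)$ be the field
generated by $F_i$. Apply Lemma \ref{transl} to $k_{i-1}$ and to a lift of a basis
of $F_i/F_{i-1}$. The space $E_i=k_{i-1}+k_{i-1}F_i$ is $G$-stable, so $E_i^U$ is
$L$-stable, and
$$k_i^U=k_{i-1}^U(y_1,\ldots,y_s),\qquad
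E_i^U=k_{i-1}^U\oplus k_{i-1}^Uy_1\oplus\cdots\oplus k_{i-1}^Uy_s.$$

Write $y_j=P/Q$ with $P,Q\in\C[V]$ coprime. Then $Q\in k_{i-1}$, and $Q$ is
$U$-invariant since $U$ has no non-trivial character. Replacing $y_j$ by $Qy_j$, we
may assume that the $y_j$ are polynomials. They then generate a finite-dimensional
$L$-submodule $M_i$ of $\C[V]\cap E_i^U$.

Put $W_i=M_i^*$, and let $Y$ be the closure of the image of the $L$-equivariant
morphism $V\to W_1\oplus\cdots\oplus W_r$. By induction $\C(Y_i)=k_i^U$. The generic
fibre of $Y_i\to Y_{i-1}$ is the spectrum of the polynomial ring
$k_{i-1}^U[y_1,\ldots,y_s]$. It is embedded in $W_i\ot k_{i-1}^U$ by the elements of
$M_i$, which have degree at most one in the $y_j$. Hence it is an affine subspace.
\end{proof}

\subsection{Example}

Let $V=V_2\oplus V_2$. Let $U=\C$ act by $(q,q')\mapsto(q,q'+tq)$, and let
$L=SL_2\times(\C^*)^2$, the torus acting by homotheties on the two summands. The
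field $\C(V)^U$ is generated by the coefficients of $q$ and of the Jacobian $J$ of
$q$ and $q'$. The associated tower is the five-dimensional quadric
$$Y=\{(q,J)\in V_2\oplus V_2\ ;\ \langle q,J\rangle=0\},$$
where $\langle\ ,\ \rangle$ is the invariant symmetric form. It has a dense
$L$-orbit, and the image of the stabilizer in $PGL_2$ is a Klein four-group.

No five-dimensional representation of $L$ has both properties. If $V_1$ occurs in
it, the image of a general stabilizer lies in a Borel subgroup. If $V_3$ occurs,
the image has order dividing $6$. If $V_4$ occurs, there is no dense orbit. In the
other cases the image is infinite. Thus $V/U$ is not $L$-birational to a
representation.

\section{Quotients of towers}

\subsection{Connected solvable groups}

Miyata's argument applies to towers without change.

\begin{prop}\label{solv}
If $\Gamma$ is connected and solvable and $Y$ is a $\Gamma$-tower, then $Y/\Gamma$
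is rational.
\end{prop}

\begin{proof}
Choose in each $W_i^*$ a basis in which $\Gamma$ is triangular. Adjoin these
coordinates to $\C$ one at a time, level after level. By the definition of a tower,
each new coordinate either belongs to the field already obtained or is
transcendental over it. In the second case Lemma \ref{miyata} applies.
\end{proof}

\subsection{Extensions of a group of order two by a torus}

In this paragraph the identity component $S$ of $\Gamma$ is a torus of index two.
We fix $\sigma\in\Gamma\setminus S$.

\begin{defin}
A field $k\supset\C$ with an action of $\Gamma$ is \emph{monomial} if there is a
$\Gamma$-stable subgroup $\Lambda$ of $k^*$, containing $\C^*$ and consisting of
eigenvectors of $S$, with the following properties: $\Lambda/\C^*$ is free of
finite rank, and a lift of a basis is algebraically independent and generates $k$
over $\C$.
\end{defin}

The first assertion below is proved in the same way as the rationality of tori
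split by a quadratic extension (cf.\ \cite{vo}).

\begin{lemm}\label{mono}
Let $k$ be monomial, and $\Lambda^S=\Lambda\cap k^S$.

1 -- The field $k^\Gamma$ is purely transcendental over $\C$.

2 -- Every eigenvector of $S$ in $k$ is of the form $mf$, with $m\in\Lambda$ and
$f\in k^S$.

3 -- If $a\in\Lambda^S$ and $a=f\sigma(f)$ with $f\in k^S$, then $a=g\sigma(g)$ for
some $g\in\Lambda^S$.
\end{lemm}

\begin{proof}
Write an eigenvector as a quotient of two Laurent polynomials, and decompose these
according to the characters of $S$. One sees that it is a quotient of two
homogeneous Laurent polynomials. This proves 2, and shows that $k^S$ is generated
by $\Lambda^S$.

The square of $\sigma$ acts trivially on $k^S$. A lattice with an involution is a
direct sum of trivial lattices, sign lattices and regular lattices \cite{re}. Apply
this to $\Lambda^S/\C^*$. After rescaling we obtain algebraically independent
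generators $x_i,y_j,z_l,z'_l\in\Lambda^S$ of $k^S$, which lift a basis and satisfy
$$\sigma(x_i)=\pm x_i,\qquad \sigma(y_j)=y_j^{-1},\qquad
\sigma(z_l)=z'_l,\qquad\sigma(z'_l)=z_l.$$
On the generators $x_i$, $(1-y_j)/(1+y_j)$, $z_l+z'_l$, $z_l-z'_l$ the element
$\sigma$ acts by signs. So 1 follows from Lemma \ref{miyata}.

Let $a$ be as in 3. It is $\sigma$-invariant, hence
$$a=c\,\prod x_i^{n_i}\prod(z_lz'_l)^{m_l},\qquad c\in\C^*.$$
The $x_i$-adic valuation of $k^S$ is $\sigma$-invariant and $a=f\sigma(f)$, so
$n_i$ is even. We take for $g$ a suitable constant multiple of
$\prod x_i^{n_i/2}\prod z_l^{m_l}$.
\end{proof}

\begin{prop}\label{index2}
If $Y$ is a $\Gamma$-tower, then $\C(Y)$ is monomial. In particular $Y/\Gamma$ is
rational.
\end{prop}

\begin{proof}
We may assume that $Y$ is reduced. Suppose that $k=\C(Y_{i-1})$ is monomial, with
group $\Lambda$, and let us show that $k'=\C(Y_i)$ is monomial. The irreducible
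module $W_i^*\subset k'$ is spanned by an eigenvector $u$ of $S$ and by
$\sigma(u)$. We have $\sigma^2(u)=cu$ with $c\in\C^*$.

If $k'=k$ there is nothing to prove. If $W_i$ is full, we adjoin $u$ and
$\sigma(u)$ to $\Lambda$. In the remaining case $W_i$ has dimension two and the
generic fibre is a line. Neither $u$ nor $\sigma(u)$ lies in $k$, since otherwise
both would. Hence $k'=k(u)$ and
$$\sigma(u)=\alpha u+\beta,\qquad\alpha\in k^*,\ \beta\in k.$$
Applying $S$ to this relation shows that $\alpha$ is an eigenvector, and that
$\alpha^{-1}\sigma(u)$ has the same character as $u$. Applying $\sigma$ gives
$\alpha\sigma(\alpha)=c$. Put
$$u'=\tfrac12\bigl(u+\alpha^{-1}\sigma(u)\bigr)=u+\frac{\beta}{2\alpha}.$$
Then $u'$ is an eigenvector of $S$, $k'=k(u')$ and $\sigma(u')=\alpha u'$.

Write $\alpha=mf$ as in Lemma \ref{mono}, 2. The element
$m\sigma(m)=c/(f\sigma(f))$ belongs to $\Lambda^S$ and satisfies the hypothesis of
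Lemma \ref{mono}, 3. So it equals $g\sigma(g)$ with $g\in\Lambda^S$. Replace $m$ by
$\sqrt c\,m/g$, and $f$ accordingly. We now have $f\sigma(f)=1$. Changing the signs
of $m$ and $f$ if necessary, we may assume $f\neq-1$. Then $h=1+f$ is a non-zero
element of $k^S$ with $f\sigma(h)=h$. The eigenvector $u''=hu'$ satisfies
$$k'=k(u''),\qquad\sigma(u'')=\sigma(h)\,mf\,u'=m\,u''.$$
Hence $k'$ is monomial, with the group generated by $\Lambda$ and $u''$.
\end{proof}

\subsection{Towers over a generically free projective space}

In this paragraph $\Gamma$ is reductive, $Z$ is a closed central subgroup, and $R$
is a two-dimensional representation of $\Gamma$ on which $Z$ acts by a character
$\rho$. We make the following hypothesis:
\begin{itemize}
\item[(H)] every character of $Z$ is of the form $\kappa_{|Z}$ or
$\rho\,\kappa_{|Z}$, where $\kappa$ is a character of $\Gamma$.
\end{itemize}
It holds if $\Gamma=\Gamma_0\times T$, where $T$ is a torus and $\Gamma_0$ a
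reductive subgroup of $SL_2$ containing $-1$, with $Z=\{\pm1\}\times T$ and $R=V_1$.

\begin{defin}
A $\Gamma$-variety $X$ is \emph{split} if there is an equivariant rational map
$X\dashrightarrow\P(R)$.
\end{defin}

A $\Gamma$-variety which dominates a split one is split.

\begin{lemm}\label{step}
Let $X$ be a $\Gamma$-variety whose general stabilizers lie in $Z$. Let $W$ be an
irreducible representation and $A\subset X\times W$ an invariant affine subbundle.
Then one of the following holds.

(i) $A/\Gamma$ is rational over $X/\Gamma$.

(ii) $X$ is not split, $A$ is split, and $A/\Gamma$ is rational over
$(X\times\P(R))/\Gamma$.
\end{lemm}

\begin{proof}
Let $Z_X$ be the kernel of the action of $Z$ on $X$. As $Z$ is diagonalizable,
$Z_X$ is the stabilizer of a general point. So $\Gamma/Z_X$ acts generically
freely. Let $\psi$ be the character by which $Z$ acts on $W$. If $\psi$ is trivial
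on $Z_X$, then (i) follows from Lemma \ref{descent}.

Suppose that $\psi$ is not trivial on $Z_X$. The fibres of $A$ are stable under a
non-trivial homothety, so $A$ is a vector bundle. We may assume it is not zero. By
Lemma \ref{miyata}, $A/\Gamma$ is rational over $\P(A)/\Gamma$.

If $\psi=\kappa_{|Z}$, then $Z_X$ acts trivially on $A\ot\kappa^{-1}$. Lemma
\ref{descent} applied to this bundle gives (i). So let $\psi=\rho\,\kappa_{|Z}$, and
denote by $R'$ the trivial bundle on $X$ with fibre $R\ot\kappa$. If $X$ is split,
then over a dense invariant open set $R'$ has an invariant line subbundle $\ell$.
The group $Z_X$ acts trivially on $A\ot\ell^{-1}$, and we obtain (i) again.

Assume finally that $X$ is not split. Then the generic fibre of $R'$ is simple, as
a $\C(X)$-vector space with a semilinear action of $\Gamma$. By Lemma
\ref{descent}, the generic fibre of $\Hom(R',A)$ is spanned by invariant sections.
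The generic fibre of $A$ is therefore a sum of copies of that of $R'$, hence a
direct sum of such copies. So $\P(A)$ is $\Gamma$-birational to
$X\times\P(R^{\oplus m})$ for some $m\geq1$. Projection to the first summand
identifies this variety birationally with a vector bundle over $X\times\P(R)$ on
which $Z_X$ acts trivially. This shows that $A$ is split, and Lemma \ref{descent}
gives (ii).
\end{proof}

\begin{prop}\label{free}
Let $Y$ be a $\Gamma$-tower whose first level $W_1$ is irreducible and full.
Suppose that $\Gamma/Z$ acts generically freely on $\P(W_1)$. Then $Y/\Gamma$ is
rational over $\P(W_1)/\Gamma$ or over $(\P(W_1)\times\P(R))/\Gamma$.
\end{prop}

\begin{proof}
We may assume that $Y$ is reduced. Put $X_0=\P(W_1)$, and $X_i=Y_i$ for $i\geq1$.
Each $X_i$ is $\Gamma$-birational to a bundle as in Lemma \ref{step} over an open
subset of $X_{i-1}$. For $i=1$ this is the tautological line bundle.

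If (i) holds at every step, $Y/\Gamma$ is rational over $X_0/\Gamma$. Otherwise let
(ii) hold at step $j$. The $X_i$, $i\geq j$, are split, so (i) holds at all later
steps. Hence $Y/\Gamma$ is rational over $(X_{j-1}\times\P(R))/\Gamma$. Now apply
Lemma \ref{step} to the sequence of varieties $X_i\times\P(R)$, which are all
split. It shows that $(X_{j-1}\times\P(R))/\Gamma$ is rational over
$(X_0\times\P(R))/\Gamma$.
\end{proof}

\subsection{The binary octahedral group}

Let $Q\subset SL_2$ be the quaternion group generated by $(x,y)\mapsto(ix,-iy)$ and
$(x,y)\mapsto(y,-x)$. Let $O$ be its normalizer, the binary octahedral group. We
have $O/\{\pm1\}\simeq\mathfrak S_4$ and $O/Q\simeq\mathfrak S_3$. The space
$$\Sigma=V_4^Q=\C(x^4+y^4)\oplus\C\,x^2y^2$$
is the two-dimensional irreducible representation of $\mathfrak S_3$. Let
$\varepsilon$ be the sign character. The irreducible representations of $O$ are the
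following:
\begin{itemize}
\item[--] $\C$, $\varepsilon$ and $\Sigma$, on which $Q$ acts trivially;
\item[--] two faithful representations of $\mathfrak S_4$ of dimension three, whose
restriction to $Q$ is the sum of the three non-trivial characters;
\item[--] $V_1$, $V_1\ot\varepsilon$ and $V_1\ot\Sigma$.
\end{itemize}

\begin{prop}\label{octa}
Let $\Gamma=O\times T$, where $T$ is a torus, and let $\chi$ be a character of $T$.
If $Y$ is a $\Gamma$-tower with full first level $\Sigma\ot\chi$, then $Y/\Gamma$ is
rational.
\end{prop}

\begin{proof}
We may assume that $Y$ is reduced. We first remove the levels of dimension four.
Let $W_i=V_1\ot\Sigma\ot\chi_i$ be such a level, and $\langle\ ,\ \rangle$ the
invariant symmetric form on $\Sigma$. Consider the equivariant bilinear map
$$W_1\times W_i\longrightarrow W'_i=(V_1\oplus V_1\ot\varepsilon)\ot\chi\chi_i,
\qquad(s,\,v\ot s')\longmapsto\bigl(\langle s,s'\rangle v,\ (s\wedge s')v\bigr).$$
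For $\langle s,s\rangle\neq0$ it induces a linear isomorphism $W_i\to W'_i$. It thus
transforms $Y$ birationally into a tower in which $W_i$ is replaced by $W'_i$. After
refinement and deletion we may assume that $Y$ is reduced and that all levels have
dimension at most three.

Suppose that $Q$ acts trivially on all levels. Then $Y$ is a tower for
$\mathfrak S_3\times T$. We apply Proposition \ref{free} to this group, with $Z=T$
and $R=\Sigma$. Both quotients occurring there are unirational of dimension at most
two, hence rational.

Otherwise let $W_i$ be the first level on which $Q$ acts non-trivially. We claim
that it is full. The group $Q$ acts trivially on $Y_{i-1}$, so it preserves each
fibre of $Y_i\to Y_{i-1}$. A general fibre is an affine subspace, so it contains a
fixed point of $Q$, which must be $0$. It is therefore a non-zero $Q$-submodule of
$W_i$. If $\dim W_i=2$, it equals $W_i$. If $\dim W_i=3$, it is determined by the
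set of characters of $Q$ occurring in it. This set is constant on a dense open
subset of $Y_{i-1}$, hence stable under $O$. Since $O$ permutes the three characters
transitively, the claim follows.

Move $W_i$ to the first place. The group $\mathfrak S_4$ acts faithfully on
$\P(W_i)$, which is $\P^1$ or $\P^2$. By Proposition \ref{free}, with
$Z=\{\pm1\}\times T$ and $R=V_1$, it suffices to show that
$$\P(W_i)/\mathfrak S_4\qquad\text{and}\qquad(\P(W_i)\times\P(V_1))/\mathfrak S_4$$
are rational. They have dimension at most two, except for the second when
$\dim W_i=3$. In that case $W_i$ is a linear representation of $\mathfrak S_4$, and
by Lemma \ref{descent} the quotient is rational over
$\P(V_1)/\mathfrak S_4\simeq\P^1$.
\end{proof}

\section{Groups of semisimple rank one}

\subsection{Towers for \texorpdfstring{$SL_2\times T$}{SL2 x T}}

\begin{theo}\label{towers}
Let $T$ be a torus, $\Gamma=SL_2\times T$ and $Y$ a $\Gamma$-tower. Then $Y/\Gamma$
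is rational.
\end{theo}

\begin{proof}
We may assume that $Y$ is reduced, with levels $W_i=V_{d_i}\ot\chi_i$. If all the
$d_i$ are zero, we apply Proposition \ref{solv} to $T$.

Otherwise let $i$ be the first index with $d_i>0$. Then $SL_2$ acts trivially on
$Y_{i-1}$. So a general fibre of $Y_i\to Y_{i-1}$ is an $SL_2$-stable affine
subspace of $V_{d_i}$, different from $\{0\}$. It is therefore the whole space, and
$W_i$ is full. After reordering we may assume that $W_1=V_d\ot\chi$ is full, with
$d\geq1$.

Let $B\subset SL_2$ be the stabilizer of the line $\C x$, and $N$ the normalizer of
the diagonal torus. For $d\leq4$ we apply Lemma \ref{slice} to the following
subgroups and subspaces.
$$\begin{array}{c|c|c|c}
d&\text{subgroup}&\text{subspace}&\text{rationality given by}\\ \hline
1&B\times T&\C x&\text{Proposition \ref{solv}}\\
2&N\times T&\C\,xy&\text{Proposition \ref{index2}}\\
3&N\times T&\C x^3\oplus\C y^3&\text{Proposition \ref{index2}}\\
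4&O\times T&V_4^Q&\text{Proposition \ref{octa}}
\end{array}$$
The birationality required in Lemma \ref{slice} is classical (cf.\ \cite{pv}). For
$d=1$ it is clear. For $d=2$ and $d=3$, recall that $SL_2/N$ parametrizes unordered
pairs of distinct lines in $V_1$. A general quadratic form is a product of two
linear forms, a general cubic is a sum of two cubes, and in both cases the pair of
lines is unique. For $d=4$, the stabilizer of a general quartic is conjugate to
$Q$, and $SL_2/O$ parametrizes the conjugates of $Q$.

Let now $d\geq5$. Then $PGL_2$ acts generically freely on $\P(V_d)$. By Proposition
\ref{free}, $Y/\Gamma$ is rational over one of the varieties
$$\P(V_d)/PGL_2,\qquad(\P(V_d)\times\P(V_1))/PGL_2.$$
The first is rational by Theorem \ref{binary}. The second is birational to
$V_d/(B\times\C^*)$, which is rational by Proposition \ref{solv}.
\end{proof}

\subsection{The main theorem}

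\begin{theo}\label{principal}
Let $G$ be a connected linear algebraic group of semisimple rank at most one, and
$V$ a representation of $G$. Then $V/G$ and $\P(V)/G$ are rational.
\end{theo}

\begin{proof}
Choose a Levi decomposition $G=U\rtimes L$. By Proposition \ref{unip}, $V/G$ is
birational to $Y/L$ for an $L$-tower $Y$. The group $L$ is a quotient of
$SL_2\times T$ for some torus $T$, so Theorem \ref{towers} applies. Finally
$\P(V)/G=V/(G\times\C^*)$, and $G\times\C^*$ has the same semisimple rank as $G$.
\end{proof}

\noindent{\bf Remark.} Propositions \ref{unip} and \ref{index2} give the same
conclusion for every linear algebraic group whose identity component is solvable and
of index two.

\section{Applications}

\subsection{Centres of enveloping skew fields}

Let $\g$ be a finite-dimensional complex Lie algebra and $D(\g)$ the skew field of
fractions of its enveloping algebra. Dixmier's fourth problem \cite{di} asks whether
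the centre of $D(\g)$ is purely transcendental over $\C$. This is known for solvable
and for semisimple Lie algebras, and in dimension at most $8$. See \cite{oo} for
these and further cases.

\begin{coro}
If the Levi factor of $\g$ is $\mathfrak{sl}_2$, the centre of $D(\g)$ is purely
transcendental over $\C$.
\end{coro}

\begin{proof}
By a theorem of Rentschler and Vergne \cite{rv}, the centre is isomorphic to
$\C(\g^*)^\g$. Let $G$ be the smallest algebraic subgroup of $GL(\g)$ whose Lie
algebra contains $\ad\g$. It is connected, and $\C(\g^*)^\g=\C(\g^*)^G$. By a
theorem of Chevalley, its Lie algebra has the same derived algebra as $\ad\g$. So
$G$ has semisimple rank one, and Theorem \ref{principal} applies.
\end{proof}

\subsection{Hypersurfaces in toric varieties}

Let $X$ be a complete simplicial toric variety, and $A=\C[x_1,\ldots,x_n]$ its
homogeneous coordinate ring, graded by the divisor class group. By \cite{cox}, the
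group $G$ of graded automorphisms of $A$ is a connected linear algebraic group which
maps onto $\Aut^0(X)$. It has a Levi subgroup $\prod_\alpha GL(n_\alpha)$, where
$n_\alpha$ is the number of variables of degree $\alpha$. The linear system of a
class $\beta$ is $\P(A_\beta)$. Theorem \ref{principal} therefore gives:

\begin{coro}\label{toric}
Suppose that the degrees of $x_1,\ldots,x_n$ are distinct, except possibly for one
pair. Then $|D|/\Aut^0(X)$ is rational for every effective Weil divisor $D$ on $X$.
\end{coro}

This applies to hypersurfaces of any degree in a weighted projective space whose
weights are distinct except for one pair, such as $\P(1,1,2,5)$ or
$\P(1,1,2,3,4)$. In such a space it extends to complete intersections of distinct
degrees $d_1<\cdots<d_c$. One lets $G$ act on $A_{d_1}\oplus\cdots\oplus A_{d_c}$
together with the group of changes of equations. That group is connected, solvable
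and normalized by $G$, so the semisimple rank is unchanged.

\subsection{Curves on Hirzebruch surfaces and Horikawa surfaces}

The surface $\F_n$, $n\geq1$, satisfies the hypothesis of Corollary \ref{toric}, and
its automorphism group is connected.

\begin{coro}
For $n\geq1$ and every effective divisor $D$ on $\F_n$, the quotient
$|D|/\Aut(\F_n)$ is rational.
\end{coro}

For trisections of $\F_1$ one recovers the rationality of the moduli space of
trigonal curves of odd genus $g\geq5$, due to Ma \cite{ma1}. Taking all classes on
$\F_1$, one finds that the moduli space of plane curves of degree $d$ with a marked
point of multiplicity $m$ is rational for all $0\leq m\leq d$.

Consider finally the minimal surfaces of general type with $K^2=2p_g-4$. By
Horikawa \cite{ho}, the canonical map presents such a surface birationally as a
double cover of $\P^2$ or of some $\F_n$. In the second case it is said to be of
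type $(n)$, and the class $D$ of the branch curve depends only on $n$ and $p_g$. The
surface determines the branch curve up to $\Aut(\F_n)$, and conversely. So the locus
of surfaces of type $(n)$ in the moduli space, when it is not empty, is birational
to $|D|/\Aut(\F_n)$. It is therefore rational for every $n\geq1$ and every $p_g$.

\end{document}
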